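\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}

\renewcommand{\labelenumi}{\rm (\alph{enumi})}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{The groups generated by $L$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L-algebra, structure group, right $\ell$-group, acylindrically hyperbolic group}
\subjclass[2020]{06F15, 06F05, 20F60, 20F67}

\begin{abstract}
We prove that the structure groups of $L$-algebras are exactly the torsion-free groups, and that
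every torsion-free group is a retract of a right $\ell$-group with a one-point spectrum. We also
prove that every countable torsion-free acylindrically hyperbolic group admits a right-invariant
lattice order. In particular, a hyperbolic group is a right $\ell$-group if and only if it is
torsion-free.
\end{abstract}

\maketitle

\section{Introduction}

An $L$-algebra $X$ \cite{Log} has two basic invariants: a topological space, the {\em spectrum}
$\Spec X$ of Rump and Vendramin \cite{RV}, and a group, the {\em structure group} $G(X)$. Much of
the interest in $L$-algebras comes from the groups which arise in this way. They include all
{\em right $\ell$-groups} \cite{Rum}, the groups with a right-invariant lattice order. Among these
are the right-ordered groups, the braid groups and other Garside groups \cite{Found}, the groups of
non-degenerate involutive solutions of the Yang--Baxter equation \cite{Ch, Rum}, and groups
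associated with von Neumann algebras \cite{OML}. This raises the question of which groups come
from $L$-algebras.

Extending an argument of Dehornoy \cite{Deh}, Rump \cite{Tor} proved that every structure group is
torsion-free. In the converse direction, the results known to us concern orderable groups or
particular families. McCammond and Sulway \cite{MS} embedded the Euclidean Artin groups into groups
with a lattice order. Picantin \cite{Pic} treated certain cyclic amalgams and HNN extensions.
Haettel and Huang \cite{HH} showed that $G\times\Z$ is a Garside group for surface groups $G$, for
groups with suitable systolic presentations, and for a class of Artin groups. For two-sided
$\ell$-groups there is a strong restriction: their subgroups are exactly the right-orderable groups
\cite{Gla}.

In this paper, we show that torsion is the only obstruction: a group is the structure group of an
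$L$-algebra if and only if it is torsion-free (Theorem~\ref{t3}). The proof rests on the fact that
every torsion-free group is a retract of a right $\ell$-group whose negative cone is a simple
$L$-algebra (Theorem~\ref{t2}). All torsion-free groups can be realized with one and the same
spectrum (Corollary~\ref{c1}). A torsion-free group need not itself be a right $\ell$-group
(Example~\ref{e2}). However, we prove that every countable torsion-free acylindrically hyperbolic
group is one (Theorem~\ref{t4}). This covers all torsion-free hyperbolic groups, whether
right-orderable or not, and the irreducible Euclidean Artin groups (Corollary~\ref{c2}). The lattice
order is built by adjoining one join or meet at a time, and identifying the new point with a
distant element of the group.

\section{The structure group of an $L$-algebra}

An {\em $L$-algebra} is a set $X$ with a binary operation and an element $1$ such that
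\begin{gather}
x\cdot x=x\cdot 1=1,\qquad 1\cdot x=x,\label{1}\\
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z),\label{2}\\
x\cdot y=y\cdot x=1\;\Longrightarrow\;x=y.\label{3}
\end{gather}
It is partially ordered by $x\le y:\Leftrightarrow x\cdot y=1$. An {\em ideal} is a subset $I$
containing $1$ which satisfies
\begin{align}
x,\;x\cdot y\in I\;&\Longrightarrow\;y\in I,\label{4}\\
x\in I\;&\Longrightarrow\;y\cdot x,\;(x\cdot y)\cdot y,\;y\cdot(x\cdot y)\in I.\label{5}
\end{align}
Ideals are upper sets. By \cite{RV}, the lattice $\II(X)$ of ideals is isomorphic to the lattice of
open sets of $\Spec X$. We call $X$ {\em simple} if it has exactly two ideals, that is, if
$\Spec X$ is a point.

We use the following facts from \cite{Log}; see also \cite{RV}, Section~2. A {\em self-similar}
$L$-algebra is the same as a monoid $A$, written by juxtaposition, with a second operation
satisfying
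\begin{equation}\label{6}
a\cdot ba=b,\qquad ab\cdot c=a\cdot(b\cdot c),\qquad (a\cdot b)a=(b\cdot a)b.
\end{equation}
Such a monoid is right cancellative, $a\le b$ is equivalent to $a\in Ab$, and $(a\cdot b)a$ is the
meet $a\wedge b$. Every $L$-algebra $X$ is a subalgebra of a self-similar $L$-algebra $S(X)$ which
it generates as a monoid, and $S(X)$ is unique up to isomorphism. The ideals of $X$ correspond
bijectively to those of $S(X)$ (\cite{RV}, Theorem~2). The {\em structure group} $G(X)$ is the group
of left fractions of $S(X)$, that is, the universal group of this monoid. The map $S(X)\to G(X)$ need
not be injective. The following result is due to Rump \cite{Tor}.

\begin{thm}\label{t1}
The structure group of any $L$-algebra is torsion-free.
\end{thm}

We need two standard observations. The second is an instance of word reversing \cite{Found}.

\begin{prop}\label{p1}
{\rm (a)} Let $A$ be a right cancellative monoid such that $a\le b:\Leftrightarrow a\in Ab$ is a
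partial order with binary meets. Then $(a\cdot b)a=a\wedge b$ makes $A$ into a self-similar
$L$-algebra.

{\rm (b)} For an $L$-algebra $X$, the monoid $S(X)$ is presented by the generators $X$, with $1$ as
the unit, and the relations $(x\cdot y)x=(y\cdot x)y$.
\end{prop}

\begin{proof}
(a) Right multiplication by $b$ is an order isomorphism of $A$ onto $Ab$. Hence
\[
\bigl(a\cdot(b\cdot c)\bigr)ab=\bigl(a\wedge(b\cdot c)\bigr)b=ab\wedge b\wedge c=(ab\cdot c)ab.
\]
This gives the second equation in \eqref{6}. The other two are immediate.

(b) Let $M$ be the monoid with this presentation, and let $[a]$ be the image in $S(X)$ of a word $a$.
We claim that for words $a,b$ there are words $a',b'$ of lengths $|b|,|a|$ with $a'a=b'b$ in $M$
and $[a'a]=[a]\wedge[b]$. This is clear if one word is empty or both are letters. Otherwise we can
assume that $a=a_1a_2$ with non-empty factors. By induction on $|a|+|b|$, we obtain first $ca_2=db$
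and then $a'a_1=d'c$. Thus $a'a=d'db$, with image $([a_1]\wedge[c])[a_2]=[a]\wedge[b]$. This proves
the claim. If $[a]=[b]$, cancellation gives $[a']=[b']=1$. Since $uv=1$ implies $u=v=1$ in $S(X)$,
all letters of $a'$ and $b'$ are $1$. Hence $a=b$ in $M$.
\end{proof}

\begin{exa}\label{e1}
For a right $\ell$-group $\Gamma$, Proposition~\ref{p1}(a) applies to the {\em negative cone}
$\Gamma^-:=\{\gamma\mid\gamma\le1\}$. Since $\gamma=(1\wedge\gamma^{-1})^{-1}(\gamma\wedge1)$, we have
$G(\Gamma^-)=\Gamma$. So every right $\ell$-group is a structure group.
\end{exa}

\section{The retracts of right $\ell$-groups}

In this section, we prove the converse of Theorem~\ref{t1}. We start with a version of the germ
criterion of Garside theory \cite{Bes, Found} which needs no finiteness condition.

\begin{prop}\label{p2}
Let $X$ be a set with a partial multiplication, a unit $1$, and an element $\Delta$, such that:
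\begin{enumerate}
\item $(xy)z$ is defined if and only if $x(yz)$ is defined, and then both are equal.
\item Each $x$ has a complement $\bar x$ with
$xy=\Delta\Leftrightarrow y=\bar x\Leftrightarrow yx=\Delta$.
\item The relation $x\le y:\Leftrightarrow x\in Xy$ is a lattice order.
\end{enumerate}
Then $(x\cdot y)x=x\wedge y$ makes $X$ into an $L$-algebra, and $S(X)$ is the negative cone of a
right $\ell$-group $G(X)$. This group is presented by the generators $X$ and the relations $xy=z$
which hold in $X$.
\end{prop}

\begin{proof}
If $wx=s$, then $(\bar sw)x=\Delta$. Hence $\bar x=\bar sw\le w$ and $(x\bar s)w=\Delta$, so that $w$
is determined by $x$ and $s$. Conversely, $\bar x\le w$ implies that $wx$ is defined. Therefore
$w\mapsto wx$ is an isomorphism of the interval $[\bar x,1]$ onto $[\Delta,x]$. So $x\cdot y$ is well
defined, and
\[
\bigl((x\cdot y)\cdot(x\cdot z)\bigr)(x\wedge y)=\bigl((x\cdot y)\wedge(x\cdot z)\bigr)x
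=x\wedge y\wedge z.
\]
By symmetry in $x$ and $y$, this yields \eqref{2}. Conditions \eqref{1} and \eqref{3} are clear.

The relations of Proposition~\ref{p1}(b) follow from the relations of the partial multiplication.
Conversely, $wx=s$ is the relation $(x\cdot s)x=(s\cdot x)s$. So the partial multiplication presents
the monoid $M:=S(X)$. Since $y=xw$ is equivalent to $\bar x=w\bar y$, the opposite multiplication
also satisfies (a)--(c). Hence $M$ is cancellative and has least common multiples on both sides. By
Ore's theorem, $M$ embeds into $G(X)$, and any two elements of $G(X)$ have a common denominator on
either side. The right-invariant order $g\le h:\Leftrightarrow gh^{-1}\in M$ therefore has meets,
given by least common left multiples. As $g\le h$ means that $h^{-1}\in g^{-1}M$, least common right
multiples provide joins.
\end{proof}

The next construction glues intervals along their end points. Similar devices occur in \cite{Pic}
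and \cite{HH}.

\begin{thm}\label{t2}
Every torsion-free group $G$ is a retract of a right $\ell$-group whose negative cone is a simple
$L$-algebra. In particular, a group embeds into a right $\ell$-group if and only if it is
torsion-free.
\end{thm}

\begin{proof}
Let $L_0$ be the free distributive lattice on the set $G$. Each of its elements depends on a unique
smallest set of generators, which is finite and non-empty. As $G$ is torsion-free, it acts freely on
$L_0$. Give $L:=\Z\times L_0$ the lexicographic order, and identify $L_0$ with $\{0\}\times L_0$. The
group $G\times\langle z\rangle$ acts freely on the lattice $L$, where $z(n,p):=(n+1,p)$.

For $p\le q\le zp$ in $L$, let $(p:q)$ be the orbit of the pair $(p,q)$. Identify all $(p:p)$ to one
element $1$, and all $(p:zp)$ to one element $\Delta$. Let $X$ consist of these classes and one more
element $e$. Besides the products with $1$, define
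\[
(p:q)(q:r):=(p:r)\quad\text{if }r\le zp,\qquad\quad ee:=\Delta.
\]
This is well defined since the action is free. We check the conditions of Proposition~\ref{p2}. For
three factors different from $1$, each of the two triple products is defined exactly when the
factors are of the form $(p:q),(q:r),(r:s)$ with $s\le zp$. This gives (a). The complement of
$(p:q)$ is $(q:zp)$, and $\bar e=e$, which gives (b). The poset $X\smallsetminus\{1,\Delta\}$ is the
disjoint union of $\{e\}$ and the open intervals $(z^{-1}q,q)$ of $L$, where $q$ runs through
representatives of the orbits. This gives (c). Thus $\Gamma:=G(X)$ is a right $\ell$-group.

Fix $o\in L_0$, and a $G$-equivariant, $z$-invariant map $\kappa\colon L\to G$ with $\kappa(o)=1$.
Then $\pi(p:q):=\kappa(p)^{-1}\kappa(q)$ and $\pi(e):=1$ define a homomorphism
$\pi\colon\Gamma\to G$. For $g\in G$, put
\[
\psi(g):=(o:m)(go:m)^{-1}\in\Gamma,
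\]
where $m\in L_0$ is an upper bound of $o$ and $go$. This does not change if $m$ is increased, so it
is independent of $m$. Taking $m$ above $o$, $go$ and $gho$, we get
\[
\psi(gh)=\psi(g)(go:m)(gho:m)^{-1}=\psi(g)\psi(h).
\]
Since $\pi\psi(g)=g$, the group $G$ is a retract of $\Gamma$.

Finally, let an ideal $I$ of $X$ contain some $x\ne1$. If $x\ne e$, then $e\wedge x=\Delta$, whence
$e=e\cdot x\in I$ by \eqref{5}. So $e\in I$ in any case. Now $e\cdot\Delta=e$ and \eqref{4} give
$\Delta\in I$, that is, $I=X$. Thus $X$ and $S(X)=\Gamma^-$ are simple. The last assertion follows by
Theorem~\ref{t1} and Example~\ref{e1}.
\end{proof}

To pass from $\Gamma$ to its retract, we adjoin elements which absorb the kernel. The multiplication
is modelled on the Bruck--Reilly extension \cite{Rei}, with ordinals in place of natural numbers.

\begin{thm}\label{t3}
A group is isomorphic to the structure group of an $L$-algebra if and only if it is torsion-free.
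\end{thm}

\begin{proof}
By Theorem~\ref{t1}, the condition is necessary. Let $G$ be torsion-free. Theorem~\ref{t2} gives a
right $\ell$-group $\Gamma$ with an idempotent endomorphism $\eps$ whose image is $G$. Let $O$ be the
set of ordinals $<\omega^\omega$. For $\beta\in O$, put $\eps_\beta:=\eps$ if $\beta>0$, and
$\eps_0:=\mathrm{id}$. On
\[
A:=\{(\gamma,\alpha)\in\Gamma\times O\mid\alpha>0\text{ or }\gamma\le1\},
\]
define
\begin{equation}\label{7}
(\delta,\beta)(\gamma,\alpha):=\bigl(\delta\,\eps_\beta(\gamma),\,\alpha+\beta\bigr).
\end{equation}
Since $\eps_{\alpha+\beta}=\eps_\beta\eps_\alpha$, this is a monoid. It is right cancellative,
because $\alpha$ and $\alpha+\beta$ determine $\beta$. By \eqref{7}, the element $(\gamma',\alpha')$ is
a left multiple of $(\gamma,\alpha)$ if and only if $\alpha'>\alpha$, or $\alpha'=\alpha$ and
$\gamma'\le\gamma$. This lexicographic order is a lattice order. By Proposition~\ref{p1}(a), $A$ is a
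self-similar $L$-algebra.

The map $f(\gamma,\alpha):=\eps(\gamma)$ is a monoid homomorphism of $A$ onto $G$. Assume that
$a=(\gamma,\alpha)$ and $b=(\gamma',\alpha')$ satisfy $f(a)=f(b)$. Choose $n$ with
$\alpha,\alpha'<\omega^n$. Then $\alpha+\omega^n=\alpha'+\omega^n=\omega^n$, and therefore
\[
(1,\omega^n)a=(\eps(\gamma),\omega^n)=(1,\omega^n)b.
\]
So every homomorphism from $A$ to a group factors through $f$. Hence $G(A)\cong G$.
\end{proof}

\begin{cor}\label{c1}
Let $G$ be a torsion-free group and $Y$ any $L$-algebra. There is an $L$-algebra $X$ with
$G(X)\cong G$ such that $\II(X)$ is obtained from $\II(Y)$ by placing a chain of type $\omega+1$ on
top. In particular, $\Spec X$ does not depend on $G$, and it contains $\Spec Y$ as an open subspace.
\end{cor}

\begin{proof}
Take $A$ as above, with $\Gamma^-$ simple. The projection $A\to O$ is a morphism of $L$-algebras with
kernel $\Gamma^-$, and every ideal $\ne\{1\}$ of $A$ meets $\Gamma^-$ non-trivially or lies partly
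below it. So it contains $\Gamma^-$. The ideals of $O$ are the initial segments closed under
addition, that is, $O$ and the sets $\{\alpha<\omega^n\}$. Thus $\II(A)$ is a chain of type
$\omega+1$.

Let $X:=(A\smallsetminus\{1\})\sqcup Y$ be the ordered sum of \cite{RV}, in which $a\cdot y=1$ and
$y\cdot a=a$ for $a\in A\smallsetminus\{1\}$ and $y\in Y$. Its ideals are the ideals of $Y$ and the
sets $I\cup Y$ with $I\in\II(A)$. The relations of Proposition~\ref{p1}(b) include $a=ay$, which
kills $Y$ in the structure group. Hence $G(X)\cong G(A)$.
\end{proof}

Theorem~\ref{t2} cannot be improved to the statement that $G$ is itself a right $\ell$-group.

\begin{exa}\label{e2}
The Hantzsche--Wendt group $\Pi$ is a torsion-free crystallographic group with point group
$(\Z/2)^2$, consisting of the half-turns about three orthogonal axes. If $p,q\in\Pi$ lie over
distinct half-turns, then $qp^2q^{-1}=p^{-2}$ and $pq^2p^{-1}=q^{-2}$. Hence
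\[
(qp^2q)(pq^2p)=p^{-2}q^2q^{-2}p^2=1.
\]
The negative cone of a lattice order would generate $\Pi$. So it would contain such a pair $p,q$,
and thus $q^{-1}$, which is impossible. Therefore $\Pi$ is a structure group but not a right
$\ell$-group.
\end{exa}

\section{The axes of an acylindrically hyperbolic group}

From now on, $G$ is torsion-free and {\em acylindrically hyperbolic} \cite{Osi}, that is, it has a
non-elementary acylindrical action on a Gromov hyperbolic space. By \cite{DGO}, Section~6, there are
pairwise non-commensurable loxodromic elements $g_0,\dots,g_4$, each of which lies in a unique maximal
virtually cyclic subgroup. As $G$ is torsion-free, we can assume that $g_i$ generates this subgroup.
We call the cosets $x\langle g_i\rangle$ the {\em axes of type $i$}. Each axis carries the metric
$|xg_i^m,xg_i^n|:=|m-n|$.

The images of the axes in the hyperbolic space are uniformly quasi-convex and geometrically
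separated (\cite{DGO}, proof of Theorem~6.8). Nearest point projection gives a $G$-equivariant family
of retractions $\pi_Y\colon G\to Y$ onto the axes $Y$. Write $d_Y(F)$ for the diameter of $\pi_Y(F)$,
and $d_Y(y,y'):=d_Y(\{y,y'\})$. These maps satisfy the projection axioms of Bestvina, Bromberg and
Fujiwara \cite{BBF} (see \cite{DGO}, Section~4.5): there is a constant $\theta$ such that, for
distinct axes $Y,Y'$ and $y\in G$,
\begin{gather}
d_Y(Y')\le\theta,\label{8}\\
d_Y(\{y\}\cup Y')\le\theta\quad\text{or}\quad d_{Y'}(\{y\}\cup Y)\le\theta,\label{9}\\
\text{for finite $F\subset G$, only finitely many axes $Y$ have }d_Y(F)>\theta.\label{10}
\end{gather}
This is all the geometry we need. By \eqref{10},
\[
\varrho(y,y'):=\sup_Yd_Y(y,y')
\]
is a finite, left-invariant pseudometric on $G$.

Fix an integer $K\ge\max(\theta,1)$, and put
\begin{equation}\label{11}
N:=100K,\qquad c:=g_0^Ng_1^Ng_2^Ng_3^Ng_4^N.
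\end{equation}
For $x\in G$, the {\em bridge} $B_x$ is the sequence of points $x_0:=x$ and $x_{j+1}:=x_jg_j^N$ for
$0\le j\le4$. Its {\em ends} are $x$ and $xc$, and its {\em axes} are the five cosets
$x_j\langle g_j\rangle$. All axes of type $1$, $2$ or $3$ are called {\em inner}.

A non-trivial element which stabilizes an axis $Y$ acts on it as a translation. By \eqref{8}, it
stabilizes no other axis. Since $x'x^{-1}$ stabilizes every common axis of $B_x$ and $B_{x'}$, we get:
\begin{equation}\label{12}
\text{distinct bridges have at most one axis in common.}
\end{equation}
Consecutive axes of a bridge $B$ intersect. So \eqref{8} also gives:
\begin{equation}\label{13}
\text{if $Y$ is not an axis of $B$, the union of the axes of $B$ has }d_Y\le5K.
\end{equation}
For an arbitrary axis $Y$, the six points of $B$ have $d_Y\le N+4K$.

\begin{Definition}
A {\em path} from $y$ to $y'$ is a sequence $y=p_0,q_0,p_1,q_1,\dots,p_r,q_r=y'$ in $G$, together
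with bridges $B_1,\dots,B_r$, such that $\varrho(p_i,q_i)\le3K$ and $q_{i-1},p_i$ are the two ends
of $B_i$, in either order. It is {\em reduced} if $B_i\ne B_{i+1}$ for all $i$.
\end{Definition}

\begin{prop}\label{p3}
For a reduced path from $y$ to $y'$, the following hold.
\begin{enumerate}
\item Let $Y$ be an inner axis of some $B_i$, which the path enters at $e$ and leaves at $e'$. Then
$d_Y(y,e)\le6K$ and $d_Y(y',e')\le6K$. Hence $d_Y(y,y')\ge88K$.
\item $\varrho(y,y')\le3N$.
\item If all three inner axes $Y$ of a bridge $B$ satisfy $d_Y(y,y')>7K$, then $B$ is one of the $B_i$.
\end{enumerate}
\end{prop}

\begin{proof}
List the inner axes of $B_1,\dots,B_r$ in the order of traversal as $Z_1,\dots,Z_s$. Let $e_j$ and
$e_j'$ be the points where the path enters and leaves $Z_j$, so that $d_{Z_j}(e_j,e'_j)=N$. Put
$e_0':=y$, $e_{s+1}:=y'$, $Z_0:=\{y\}$ and $Z_{s+1}:=\{y'\}$. Between $e_j'$ and $e_{j+1}$ there are
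at most two segments on axes of type $0$ or $4$, and at most one step from $p_i$ to $q_i$. Hence
\begin{equation}\label{16}
d_Y(e_j',e_{j+1})\le
\begin{cases}5K&\text{if $Y$ is inner,}\\ 2N+3K&\text{for every axis }Y.\end{cases}
\end{equation}

We first show that $Z_j\ne Z_{j+1}$. This is clear within one bridge. Assume that $Z_j=Z_{j+1}$
belongs to $B_i$ and to $B_{i+1}$, and let $Y$ be the last axis of $B_i$ that is traversed. By
\eqref{12}, it is not an axis of $B_{i+1}$. So \eqref{13} gives $d_Y(e_j',q_i)\le5K$. This contradicts
$d_Y(e_j',p_i)=N$ and $d_Y(p_i,q_i)\le3K$.

Next we claim that
\begin{equation}\label{17}
d_{Z_j}(w,e_j)\le6K\qquad\text{for }w\in Z_i\text{ and }0\le i<j\le s.
\end{equation}
For $j=i+1$, this follows from \eqref{8} and \eqref{16}. If it holds for some $j<s$, then
$d_{Z_j}(w,e_{j+1})\ge N-11K>\theta$. So \eqref{9} gives $d_{Z_{j+1}}(\{w\}\cup Z_j)\le K$, and
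\eqref{16} yields the claim for $j+1$. By symmetry, all points of the $Z_k$ with $k>j$ project to
within $6K$ of $e_j'$. This proves (a).

Let $Y$ be an axis different from $Z_1,\dots,Z_s$. For $1\le j\le s$, we have
$d_{Z_j}(y,y')>2\theta$. By \eqref{9}, it follows that
\[
d_Y(\{y\}\cup Z_j)\le K\qquad\text{or}\qquad d_Y(\{y'\}\cup Z_j)\le K.
\]
The first inequality holds for $j=0$, and the second for $j=s+1$. So the first holds for some $j$ and
the second for $j+1$. Now \eqref{16} gives $d_Y(y,y')\le2N+5K$, and even $d_Y(y,y')\le7K$ if $Y$ is
inner. Since $d_{Z_j}(y,y')\le N+12K$, this proves (b).

In the situation of (c), the inner axes of $B$ are therefore of the form $Z_i,Z_j,Z_k$ with $i<j<k$.
Let $B'$ be the bridge of the path which contributes $Z_j$, and suppose that $B'\ne B$. By
\eqref{12}, neither $Z_i$ nor $Z_k$ is an axis of $B'$. So $B'$ contributes another axis $Z_l$ with
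$i<l<k$, which is not an axis of $B$. By \eqref{17} and its mirror image,
$d_{Z_l}(Z_i\cup Z_k)\ge88K$. This contradicts \eqref{13}.
\end{proof}

\section{The lattice orders of an acylindrically hyperbolic group}

In this section, we work with left-invariant orders. Inversion turns them into right-invariant ones.
As in the construction of highly transitive actions by Hull and Osin \cite{HO}, we meet countably
many requirements one after another. The main point is to find a property which survives each step.

A {\em partial $G$-lattice} is a poset $Q$ with a free, order-preserving left action of $G$ with
finitely many orbits, together with finitely many orbits of {\em marked} joins $m=p\vee p'$ and
meets $m=p\wedge p'$ which hold in $Q$. For a finite non-empty set $F\subset Q$, let $J(F)$ be the
smallest lower set containing $F$ which is closed under marked joins. Dually, let $\Phi(F)$ be the
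smallest upper set containing $F$ which is closed under marked meets. If $F$ is a singleton, these
are the principal lower and upper sets.

We apply $d_Y$ and $\varrho$ to points of $Q$ by means of an equivariant map $Q\to G$. Any two such
maps have bounded $\varrho$-distance. So the choice does not matter in the following definition.

\begin{Definition}
A partial $G$-lattice is {\em tame} if it satisfies two conditions.
\begin{itemize}
\item[(T1)] There is a constant $K$ with $d_Y\bigl(J(F)\cup\Phi(F)\bigr)\le d_Y(F)+K$ for all $F$ and
all axes $Y$.
\item[(T2)] For each $F$, there are only finitely many $g\in G$ such that $gJ(F)$ meets $\Phi(F)$ and
$J(F)$ meets $g\Phi(F)$.
\end{itemize}
\end{Definition}

Tameness is a self-dual notion. Condition (T2) has two immediate consequences. First,
$J(F)\cap\Phi(F)$ is finite: if it contains $q$ and $gq$, then $g$ is one of the elements in (T2).
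Second, $J(F)$ has a trivial stabilizer: every element of the stabilizer occurs in (T2), and $G$ is
torsion-free.

\begin{prop}\label{p4}
Let $G$, acting on itself, be a tame partial $G$-lattice, and let $b\in G$. Then $G$ embeds, with its
marked joins and meets, into a tame partial $G$-lattice $Q$ with at most two orbits in which
$1\vee b$ is marked.
\end{prop}

\begin{proof}
Let $Q$ consist of the principal lower sets of $G$ and the translates of $J(\{1,b\})$, ordered by
inclusion. The action is free by the preceding observation. We identify $g$ with its principal lower
set. The marked meets of $G$ remain meets in $Q$. Every member of $Q$ is closed under the marked
joins of $G$. So these remain joins, and $gJ(\{1,b\})=g\vee gb$. We mark the latter joins in addition
to the old joins and meets.

Choose the equivariant map $Q\to G$ so that it sends each $q$ to an element of $q$. By (T1), the sets
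$q\in Q$ have uniformly bounded $\varrho$-diameter. Given a finite set $F\subset Q$, choose for each of
its members a generating set $\{g\}$ or $\{g,gb\}$, and let $F_0\subset G$ be the union of these sets.
Then
\[
J(F)\subset\{q\mid q\subset J(F_0)\},\qquad
\Phi(F)\subset\{q\mid q\cap\Phi(F_0)\ne\varnothing\},
\]
where $J(F_0)$ and $\Phi(F_0)$ are formed in $G$. Indeed, the right-hand sides contain $F$ and have the
required closure properties. So every point of $J(F)\cup\Phi(F)$ is uniformly close to
$J(F_0)\cup\Phi(F_0)$, and every point of $F_0$ is uniformly close to $F$. This gives (T1).
Moreover, if $gJ(F)$ meets $hF'$ with $F':=\Phi(F)$, then $gJ(F_0)$ meets $h\Phi(F_0)$. This gives (T2).
\end{proof}

The next proposition removes the second orbit again.

\begin{prop}\label{p5}
Let $Q=G\sqcup Gu$ be a tame partial $G$-lattice. Then there is an element $c\in G$ with the following
property. Map $Q$ onto $G$ by $g\mapsto g$ and $gu\mapsto gc$. The image of the order of $Q$ generates
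a partial order on $G$ in which the images of the marked joins and meets hold, and with these marks,
$G$ is a tame partial $G$-lattice.
\end{prop}

\begin{proof}
To measure distances in $Q$, use the map $g\mapsto g$, $gu\mapsto g$. Choose an integer
$K\ge\max(\theta,1)$ as in (T1), such that $\varrho(p,p')\le K$ for every marked join or meet of $p$ and
$p'$. By (T1) for singletons, comparable points also have distance $\le K$. Define $c$ by \eqref{11}.
We regard $xu$ and $xc$ as the two ends of $B_x$ in $Q$. Thus every point of $Q$ is an end of exactly
one bridge, and the fibres of the map in the statement are the pairs of ends. By
Proposition~\ref{p3}(a), the two ends of a bridge have distance at least $88K$.

A {\em descent} from $p_0$ to $q_r$ is a sequence
\[
p_0\ge q_0,\quad p_1\ge q_1,\quad\dots,\quad p_r\ge q_r
\]
in $Q$ such that $q_{i-1},p_i$ are the two ends of a bridge $B_i$. Every descent gives a path. If
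$B_i=B_{i+1}$, then $p_i=q_i$, and both bridges can be deleted. So descents can always be taken
reduced. The preorder to be studied is the one in which $y\ge y'$ means that there is a descent from
$y$ to $y'$.

Fix a finite non-empty set $F\subset Q$. Call an inner axis $Y$ {\em large} if $d_Y(F)\ge10K$, and call a
bridge {\em essential} if its three inner axes are large. By \eqref{10} and \eqref{12}, there are only
finitely many essential bridges. Let $F_1$ be the union of $F$ and their ends, and put $J:=J(F_1)$ and
$\Phi:=\Phi(F_1)$.

Let $B$ be essential, and let $Y$ be any axis. Choose an inner axis $Y'\ne Y$ of $B$. Since
$d_{Y'}(F)>2\theta$, condition \eqref{9} gives $d_Y(\{f\}\cup Y')\le K$ for some $f\in F$. So the ends
of $B$ project to within $N+5K$ of $\pi_Y(F)$. By \eqref{13}, they project to within $6K$ if $Y$ is
not an axis of $B$. This is the case if $Y$ is inner but not large. With (T1), we obtain
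\begin{alignat}{2}
d_Y(J\cup\Phi)&\le d_Y(F)+3N&\qquad&\text{for every axis }Y,\label{18}\\
d_Y(J\cup\Phi)&\le23K&&\text{if $Y$ is inner and not large.}\label{19}
\end{alignat}
By \eqref{19} and Proposition~\ref{p3}(a),
\begin{equation}\label{20}
\text{a reduced path from $J\cup\Phi$ to $J\cup\Phi$ uses only essential bridges.}
\end{equation}

Let $J^*$ be the set of end points of descents starting in $J$, and let $\Phi^*$ be the set of starting
points of descents ending in $\Phi$. Both are unions of fibres. Call a descent from $J$ to a given point
{\em shortest} if it has the least possible number of bridges. Such a descent is reduced. Its first
bridge, if any, is not essential, because both ends of an essential bridge lie in $J$. The dual
statement holds for $\Phi$.

\smallskip
{\em Step 1: $J^*$ is closed under marked joins, and $\Phi^*$ is closed under marked meets.}
Let $m=p\vee p'$ be marked, with $p,p'\in J^*$. Take shortest descents from $J$ to $p$ and to $p'$, with
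last steps $v\ge p$ and $v'\ge p'$. Then $\varrho(v,v')\le3K$. If neither descent has a bridge, then
$p,p'\in J$, and so $m\in J$. If both have the same last bridge, then $v=v'$, whence $m\le v$ and
$m\in J^*$. In every other case, follow the first descent to $v$, step to $v'$, and follow the second one
backwards. This is a reduced path from $J$ to $J$ which uses an inessential bridge, contrary to
\eqref{20}. The second assertion is dual.

\smallskip
{\em Step 2: every fibre in $J^*\cap\Phi^*$ meets $J\cap\Phi$. In particular, $J^*\cap\Phi^*$ is finite.}
Choose a point $y$ of the fibre, and descents from $J$ to $y$ and from $y$ to $\Phi$, with the least
total number of bridges. Suppose that the last bridge of the first descent is the first bridge of the
second. Then $y$ lies between two ends of this bridge, which must coincide with each other and with $y$.
Replacing $y$ by the opposite end lowers the total number, a contradiction. So the combined descent is
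reduced. By \eqref{20}, all of its bridges are essential. As both parts are shortest, there are no
bridges at all. Hence $y\in J\cap\Phi$.

\smallskip
{\em Step 3: $G$ is a partial $G$-lattice satisfying {\rm(T1)}.}
For $F=\{y\}$ with $y\in G$, no axis is large. So $J\cap\Phi=\{y\}$, while $J^*\cap G$ and $\Phi^*\cap G$
are the principal lower and upper sets of $y$ in the new preorder. By Step~2, this preorder is
antisymmetric. By Step~1, the marked joins and meets hold in it.

For an arbitrary $F\subset G$, Step~1 shows that the lower and upper sets generated by $F$ in the new
partial $G$-lattice are contained in $J^*$ and $\Phi^*$, respectively. By Proposition~\ref{p3}(b) and
\eqref{18}, we have $d_Y(J^*\cup\Phi^*)\le d_Y(F)+9N$. This gives (T1).

\smallskip
{\em Step 4: $G$ satisfies {\rm(T2)}.}
Let $E$ be the set of bridges $B$ with a large inner axis $Y$ such that one of the two points of $B$ on
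$Y$ lies within $6K$ of $\pi_Y(J\cup\Phi)$. By \eqref{10} and \eqref{18}, the set $E$ is finite. Let
$F_2$ be the union of $F_1$ and the ends of the bridges in $E$. By Proposition~\ref{p3}(a), if a reduced
path starts or ends in $J\cup\Phi$, then each of its bridges with a large inner axis belongs to $E$.

Assume that $gJ^*$ meets $\Phi^*$ and that $J^*$ meets $g\Phi^*$. Then there are reduced descents $\alpha$
from $gJ$ to $\Phi$ and $\beta$ from $J$ to $g\Phi$. We show that only finitely many $g$ are possible.

Suppose first that all bridges of $\alpha$ and $\beta$ belong to $E\cup gE$. In $\alpha$, take the largest
$i$ such that $i=0$ or $B_i\in gE$. Then $p_i\in gJ(F_2)$ and $q_i\in\Phi(F_2)$, with $p_i\ge q_i$. So
$gJ(F_2)$ meets $\Phi(F_2)$. In the same way, $\beta$ shows that $J(F_2)$ meets $g\Phi(F_2)$. By (T2) for
$Q$, this leaves finitely many $g$.

Otherwise, one of the two descents uses a bridge $B\notin E\cup gE$. Then no inner axis $Y$ of $B$ is
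large for $F$ or for $gF$. The end points of this descent have $d_Y\ge88K$. Each of $\alpha,\beta$ has one
end point in $J\cup\Phi$ and the other in $g(J\cup\Phi)$. So \eqref{19} shows that the end points of the
other descent have $d_Y\ge88K-46K>7K$. By Proposition~\ref{p3}(c), both descents use $B$. An end of $B$
therefore lies in $J^*\cap\Phi^*$ and in $g(J^*\cap\Phi^*)$. By Step~2 and the freeness of the action,
this again leaves finitely many $g$.
\end{proof}

We can now complete the construction.

\begin{thm}\label{t4}
Every countable torsion-free acylindrically hyperbolic group is a right $\ell$-group.
\end{thm}

\begin{proof}
With the trivial order and no marks, $G$ is a tame partial $G$-lattice. Enumerate $G$ as
$b_1,b_2,\dots$\,. At stage $n$, apply Proposition~\ref{p4} to $b_n$, followed by Proposition~\ref{p5} if
a second orbit appears. Then do the same with the dual of Proposition~\ref{p4}. This gives an increasing
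sequence of left-invariant partial orders $\le_n$ on $G$, such that $1$ and $b_n$ have the same join and
the same meet in all orders $\le_k$ with $k\ge n$.

The union $\le$ of these orders is a left-invariant partial order. A common upper or lower bound of $1$
and $b_n$ for $\le$ is already one for some $\le_k$ with $k\ge n$. So the join and the meet of $1$ and
$b_n$ persist in the union. By invariance, $\le$ is a lattice order. Transporting it by $g\mapsto g^{-1}$
gives a right-invariant lattice order.
\end{proof}

\begin{cor}\label{c2}
A hyperbolic group is a right $\ell$-group if and only if it is torsion-free. Furthermore, the free
product of two non-trivial countable torsion-free groups is a right $\ell$-group, and so is every
irreducible Euclidean Artin group.
\end{cor}

\begin{proof}
A torsion-free hyperbolic group is cyclic or acylindrically hyperbolic. The free products in question
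are torsion-free and act non-elementarily and acylindrically on their Bass--Serre trees. Irreducible
Euclidean Artin groups are torsion-free by \cite{MS} and acylindrically hyperbolic by \cite{Cal}.
\end{proof}

\begin{exa}
The fundamental group of every closed hyperbolic manifold is a right $\ell$-group. This includes the
group of the Weeks manifold, which is not right-orderable \cite{CD} and hence embeds into no two-sided
$\ell$-group. Likewise, $\Pi*\Z$ is a right $\ell$-group although its free factor $\Pi$ from
Example~\ref{e2} is not.
\end{exa}

\begin{rem}
By Theorem~\ref{t2}, a property inherited by subgroups holds for all right $\ell$-groups only if it holds
for all torsion-free groups. For example, the recently announced counterexample to Kaplansky's
zero-divisor conjecture \cite{OAI} yields a right $\ell$-group whose group algebra has zero divisors. We do
not know an intrinsic characterization of the groups which are themselves right $\ell$-groups, nor whether
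countability can be dropped in Theorem~\ref{t4}.
\end{rem}

\end{document}
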